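# Sharp translation lengths on sphere complexes over a fibered cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baik, Kim and Wu proved that, on a $(d+1)$-dimensional rational slice of a proper subcone of a fibered cone, the monodromy of a class $\alpha$ has translation length $O(\|\alpha\|^{-1-1/d})$ on the sphere complex. In their metric we improve this to $O(\|\alpha\|^{-3/2-1/d})$, which is optimal. For fully irreducible atoroidal automorphisms of free groups, and for pseudo-Anosov maps of closed surfaces, we determine the order of magnitude class by class. In the graph metric we find the exact asymptotics: the reciprocal of the translation length is a Frobenius number, up to an error $O(\|\alpha\|)$. A similar formula holds on the free factor complex. As a consequence, the sharpness conjecture of Baik, Shin and Wu holds in every dimension.

## 1. Introduction

Let $\varphi$ be a diffeomorphism of a compact connected manifold $M$, or an outer automorphism of a free group. Let $\Gamma$ be the fundamental group of its mapping torus and $u:\Gamma\to\mathbb Z$ the class of the fibration. Put $H=H_1(\Gamma)/\text{torsion}$, assume $\operatorname{rank}H\ge2$, and write $[g]\in H$ for the image of $g\in\Gamma$. Fix a Euclidean norm on $H\otimes\mathbb R$ and the dual norm on cohomology.

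A primitive fibered class $\alpha\in H^*=\operatorname{Hom}(H,\mathbb Z)$ has fiber $M_\alpha$ and monodromy $\varphi_\alpha$. A *proper subcone* of an open cone $\mathcal C$ is a closed cone contained in $\mathcal C\cup\{0\}$. "Almost all" means all but finitely many. Implied constants never depend on $\alpha$.

For an automorphism $\psi$ of a simplicial complex, we measure $\inf_x\lim_n d(x,\psi^nx)/n$ in two metrics.

- $\ell(\psi)$ uses the graph metric on the 1-skeleton.
- $\ell^E(\psi)$ uses the path metric in which all simplices are regular Euclidean of side 1. This is the metric defined in [BKW].

### Previous results

The main theorem of Baik–Kim–Wu [BKW] states that, on sphere complexes,
$$\ell^E(\varphi_\alpha)\lesssim\|\alpha\|^{-1-1/d}$$
for $\alpha$ in a $(d+1)$-dimensional rational slice of a proper subcone of their generalized fibered cone. That cone is itself a slice of Fried's cone. Their proof gives the same bound for $\ell$. They deduce upper bounds on free splitting and free factor complexes and ask for lower bounds. Handel and Mosher [HM] give a positive lower bound, depending on the rank, for loxodromic elements on the free splitting complex.

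For curve graphs, the upper bound is due to Baik–Shin–Wu [BSW], following Kin–Shin [KS]. It is sharp for $d=1$ by Gadre–Tsai [GT]. Conjecture 1 of [BSW] says that for every $d$ it is sharp in some example. Baik–Kin–Shin–Wu [BKSW] proved this for $d=2$, using the magic manifold.

Strenner [St] determined the asymptotics on the *arc* complex for fully punctured fibered faces, using veering triangulations. He raised the problem of treating the curve complex. The use of Frobenius numbers in this subject is due to him.

### New results

For primitive $\alpha$, put
$$\delta(\alpha)=\min\{\operatorname{dist}(\beta,\mathbb R\alpha):\beta\in H^*\setminus\mathbb Z\alpha\}.$$
On a rational subspace of dimension $d+1$ we have $\|\alpha\|^{-1}\lesssim\delta(\alpha)\lesssim\|\alpha\|^{-1/d}$ (Lemma 2.1).

Let $\hat M\to M$ be the cover with deck group $\ker(u:H\to\mathbb Z)$. It covers $M_\alpha$ for every primitive $\alpha$ in Fried's cone.

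**Theorem A.** *Let $\mathcal R$ be a proper subcone of Fried's cone and let $D\subset\hat M$ be compact. Consider the primitive $\alpha\in\mathcal R$ for which the image of $D$ in $M_\alpha$ contains an essential $n$-sphere. For almost all of them, on the complex of $n$-spheres,*
$$\ell(\varphi_\alpha)\lesssim\frac{\delta(\alpha)}{\|\alpha\|},\qquad \ell^E(\varphi_\alpha)\lesssim\frac{\delta(\alpha)}{\|\alpha\|^{3/2}}.$$
*In particular, $\ell^E(\varphi_\alpha)\lesssim\|\alpha\|^{-3/2-1/d}$ on each $(d+1)$-dimensional rational slice.*

The condition on $D$ is used tacitly in [BKW], where spheres are chosen in fundamental domains. We show that one $D$ works for every primitive $\alpha\in\mathcal R$ with nonempty sphere complex, both when $\dim M=n+1\ge3$ and for curves on closed orientable surfaces of genus at least 2.

Let $K\subset H\otimes\mathbb R$ be a rational polyhedral cone that has nonempty interior and contains no line. Let $K^\vee$ be the open cone of classes positive on $K\setminus\{0\}$. For primitive $\alpha\in K^\vee$, define the *Frobenius number*
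$$\operatorname{Fr}_K(\alpha)=\max\big(\mathbb Z\setminus\alpha(K\cap H)\big).$$
For example, if $K$ is spanned by a basis of $H=\mathbb Z^2$ and $\alpha=(a,b)$, then $\operatorname{Fr}_K(\alpha)=ab-a-b$.

Now let $\varphi\in\operatorname{Out}(F)$ be fully irreducible and atoroidal. Let $K^\pm$ be the cone spanned by the closed orbits of the suspension of a train track map for $\varphi^{\pm1}$, oriented so that $u>0$. Put $K=K^++K^-$. By [DKL, Meta-Theorem I], $K^\vee$ is the component of the symmetrized BNS invariant that contains $u$.

Write $\mathcal{FS}$ and $\mathcal{FF}$ for the free splitting and free factor complexes of $F_\alpha=\ker(\alpha:\Gamma\to\mathbb Z)$. The first is the sphere complex of a doubled handlebody.

**Theorem B.** *For primitive $\alpha$ in a proper subcone of $K^\vee$,*
$$\frac1{\ell_{\mathcal{FS}}(\varphi_\alpha)}=\operatorname{Fr}_K(\alpha)+O(\|\alpha\|),\qquad
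\frac1{\ell_{\mathcal{FF}}(\varphi_\alpha)}=\frac{\operatorname{Fr}_{K^+}(\alpha)+\operatorname{Fr}_{K^-}(\alpha)}2+O(\|\alpha\|).$$

**Theorem C.** *Let $\varphi$ be a pseudo-Anosov map of a closed orientable surface, with fibered cone $K^\vee$. On the curve graph, uniformly over all primitive $\alpha\in K^\vee$,*
$$\frac1{\ell(\varphi_\alpha)}=\operatorname{Fr}_K(\alpha)+O(\|\alpha\|).$$

On proper subcones the error terms have lower order than the main terms.

**Corollary D.** *In the settings of Theorems B and C the following hold.*

1. *On each proper subcone, $\ell(\varphi_\alpha)\asymp\delta(\alpha)/\|\alpha\|$ on all three complexes. On $\mathcal{FS}$ and the curve complex, $\ell^E(\varphi_\alpha)\asymp\delta(\alpha)/\|\alpha\|^{3/2}$.*
2. *Let $V$ be a rational subspace of dimension $d+1\ge2$, let $\alpha_0\in V\cap K^\vee$ be primitive, and let $\kappa\in[1/d,1]$. There is an unbounded sequence of primitive classes in $V$, converging projectively to $\alpha_0$, along which $\ell(\varphi_\alpha)\asymp\|\alpha\|^{-1-\kappa}$.*

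So both bounds in Theorem A are optimal. Taking $\kappa=1/d$ proves the conjecture of [BSW] for every closed orientable fibered hyperbolic 3-manifold and every slice. The rank of $H$ can be arbitrarily large in both settings: take $\varphi$ acting trivially on homology (see [CP] for free groups).

The lower bounds come from realizing the spheres or curves of all the fibers in one space on which $\Gamma$ acts. Whether two of them cross there does not depend on $\alpha$, and this makes the constants uniform in the rank or genus.

## 2. General tools

In this section $K$ is any cone as in the definition of $\operatorname{Fr}_K$, and $\mathcal R$ is a proper subcone of $K^\vee$.

Call $X\subset H$ *controlled* if it lies within bounded distance of $K\cup-K$. Equivalently, $X\subset(K-h)\cup(h-K)$ for some $h\in K\cap H$. For such $X$,
$$\|x\|\lesssim1+|\alpha(x)|/\|\alpha\|\qquad(x\in X,\ 0\ne\alpha\in\mathcal R).\tag{2.1}$$

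Call $Y\subset H$ *$K$-full* if it contains a translate of $K\cap H$. For such $Y$ and all primitive $\alpha\in K^\vee$,
$$n\in\mathbb Z\setminus\alpha(Y)\ \Longrightarrow\ n\le\operatorname{Fr}_K(\alpha)+O(\|\alpha\|).\tag{2.2}$$

**Lemma 2.1.**

(a) *On a rational subspace $V$ of dimension $d+1\ge2$, we have $\|\alpha\|^{-1}\lesssim\delta(\alpha)\lesssim\|\alpha\|^{-1/d}$.*

(b) *For almost all primitive $\alpha\in\mathcal R$, $\operatorname{Fr}_K(\alpha)\asymp\|\alpha\|/\delta(\alpha)$. In particular, $\operatorname{Fr}_K(\alpha)/\|\alpha\|\to\infty$ on $\mathcal R$.*

*Proof.* (a) The lower bound holds because $\alpha\wedge\beta$ is integral and nonzero. Projecting $V\cap H^*$ orthogonally to $\alpha$ gives a rank $d$ lattice of covolume $\asymp1/\|\alpha\|$. Minkowski's theorem gives the upper bound.

(b) Let $\mu$ be the covering radius of $L=H\cap\ker\alpha$ in its span. The dual lattice is $H^*/\mathbb Z\alpha$, whose shortest nonzero vector has length $\delta(\alpha)$. The transference theorem [Ca, Ch. XI] gives $\mu\asymp1/\delta(\alpha)$.

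Choose $k$ such that $K$ contains the unit ball about $k$. The slice $K\cap\{\alpha=n\}$ contains a ball of radius $n/\alpha(k)$ in that hyperplane. So it meets $H$ for all integers $n\ge\alpha(k)\mu$. Hence $\operatorname{Fr}_K(\alpha)\lesssim\|\alpha\|\mu$.

Conversely, put $\rho=\operatorname{Fr}_K(\alpha)/\|\alpha\|$ and let $x\in L\otimes\mathbb R$. Move from $x$ orthogonally to $\ker\alpha$ through a distance $\rho+O(1)$, and round to a point $h\in H$ with
$$\operatorname{Fr}_K(\alpha)<\alpha(h)\le\operatorname{Fr}_K(\alpha)+O(\|\alpha\|).$$
There is $h'\in K\cap H$ with $\alpha(h')=\alpha(h)$, and $\|h'\|\lesssim|\rho|+1$ by (2.1). Then $h-h'\in L$ lies within $O(|\rho|+1)$ of $x$. So $\mu\lesssim|\rho|+1$. Since $\mu\to\infty$ by (a) and $\operatorname{Fr}_K(\alpha)\ge-1$, the claim follows. ∎

**Lemma 2.2.**

(a) *If $c_1,\dots,c_m$ generate the group $H$ and span the cone $K$, then $\sum\mathbb Nc_i$ is $K$-full.*

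(b) *Label the arrows of a finite strongly connected digraph by elements of $H$. Suppose the sums around simple cycles generate $H$ and span $K$. Then the sums along directed paths lie within bounded distance of $K$, and the sums along closed paths at any given vertex form a $K$-full set.*

*Proof.* (a) Write $h\in K\cap H$ as $\sum t_ic_i$ with $t_i\ge0$. The remainder $h-\sum\lfloor t_i\rfloor c_i$ lies in a fixed finite set. It is therefore an integer combination of the $c_i$ with coefficients at least $-C$, for a fixed integer $C$. So $h+C\sum c_i\in\sum\mathbb Nc_i$.

(b) A path decomposes into simple cycles and a path of bounded length. Any collection of simple cycles can be inserted into a fixed closed path that visits every vertex. Now apply (a). ∎

By (a), the sum of a $K^+$-full set and a $K^-$-full set is $(K^++K^-)$-full.

The next lemma abstracts the induction on hyperplanes in [BKW].

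**Lemma 2.3.** *Let $\mathcal P\subset\mathcal R$ be a set of primitive classes. For each $\beta\in\mathcal P$, let $X_\beta$ be a controlled set disjoint from $\ker\beta$. Then there is a finite $\mathcal P_0\subset\mathcal P$ such that every $\alpha\in\mathcal P$ satisfies $X_\beta\cap\ker\alpha=\emptyset$ for some $\beta\in\mathcal P_0$.*

*Proof.* Pick $\beta\in\mathcal P$. By (2.1), only finitely many elements of $X_\beta$ are killed by nonzero classes in $\mathcal R$. So $\beta$ serves all $\alpha\in\mathcal P$ outside finitely many hyperplanes, none of which contains $\beta$. Induct on the dimension of the span of $\mathcal P$. ∎

**Lemma 2.4.** *Let $u\in K^\vee$, and let $\Gamma$ act on a locally compact space $\Theta$ so that $\ker u$ acts properly. Let $\Theta_0$ be a compact set whose $\ker u$-translates cover $\Theta$. Suppose that $\{[g]:gD\cap D\ne\emptyset\}$ is controlled for every compact $D$. Then there is $C$ such that the following hold for every real class $\alpha\in K^\vee$.*

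(a) *For compact $D$ and $m\ge0$, the set $\{g:gD\cap D\ne\emptyset,\ |\alpha(g)|\le m\}$ is finite.*

(b) *For $\theta\in\Theta$ and $m\in\mathbb R$, there is $g$ with $\theta\in g\Theta_0$ and $|\alpha(g)-m|\le C\|\alpha\|$.*

*Proof.* (a) By (2.1), $u$ is bounded on this set. By properness, the set meets each coset of $\ker u$ in a finite set.

(b) For $n\in\mathbb Z$, choose $g_n$ with $u(g_n)=n$ and $\theta\in g_n\Theta_0$. By (a) applied to $u$, the elements $g_n^{-1}g_{n+1}$ lie in a fixed finite set. So the sequence $\alpha(g_n)$ has steps $O(\|\alpha\|)$. The classes $[g_0^{-1}g_n]$ lie in a controlled set and have $u$-value $n$. Hence $\alpha(g_n)\to\pm\infty$ as $n\to\pm\infty$. ∎

**Proposition 2.5 (upper bounds).** *Fix a controlled set $X=-X$ containing $0$. Let $\alpha\in K^\vee$ be primitive, let $\psi$ be a simplicial automorphism, and let $v$ be a vertex. Suppose that $\{\psi^jv:j\in J\}$ spans a simplex whenever $J\subset\mathbb Z$ is finite and no difference of distinct elements of $J$ lies in $\alpha(X)$. Then*
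$$1/\ell(\psi)\ge\operatorname{Fr}_K(\alpha)-O(\|\alpha\|).$$
*For almost all $\alpha\in\mathcal R$, we also have $\ell^E(\psi)\lesssim\|\alpha\|^{-1/2}/\operatorname{Fr}_K(\alpha)$.*

*Proof.* Write $N=\operatorname{Fr}_K(\alpha)$, and choose $h\in K\cap H$ with $X\subset(K-h)\cup(h-K)$. If $N\le2\alpha(h)$, the first claim is trivial. Otherwise $N-\alpha(h)\notin\alpha(X)$, so $\psi^{N-\alpha(h)}$ moves $v$ a distance at most 1.

For the second claim, put $\rho=N/\|\alpha\|$, which we may assume is large. Fix $k\in H$ such that $K$ contains the unit ball about $k$, and put $\varepsilon=1/(10\|k\|)$. With $h'=h+\lceil\varepsilon\rho\rceil k$, we have
$$X':=X+\{y\in H:\|y\|\le\varepsilon\rho\}\subset(K-h')\cup(h'-K)$$
and $\alpha(h')\le N/4$. So $n=N-\alpha(h')$ is at least $3N/4$ and does not lie in $\alpha(X')$.

Each of the $\lfloor\|\alpha\|\rfloor$ integers following $N$ equals $\alpha(y)$ for some $y\in K\cap H$, and $\|y\|\lesssim\rho$ by (2.1). By pigeonhole, a definite proportion of these points $y$ lie in one set of diameter $\varepsilon\rho$. Let $J_0$ be the set of their $\alpha$-values. Then $n+j-j'\notin\alpha(X)$ for all $j,j'\in J_0$.

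By (2.1), $\alpha(X)\cap[-\|\alpha\|,\|\alpha\|]$ has bounded cardinality. A greedy choice therefore gives $J\subset J_0$ with $|J|\gtrsim\|\alpha\|$ and with no nonzero difference in $\alpha(X)$.

The sets $J$ and $J+n$ are disjoint, and the vertices indexed by their union span a simplex. If two of these vertices coincide, then $\ell^E(\psi)=0$. Otherwise $\psi^n$ moves the barycenter of $\{\psi^jv:j\in J\}$ a distance at most $|J|^{-1/2}$. Hence $\ell^E(\psi)\le|J|^{-1/2}/n$. ∎

**Proposition 2.6 (lower bounds).** *Suppose each vertex $v$ has a nonempty set $\mathcal T(v)\subset\mathbb R$ of "times", with $\mathcal T(\psi v)=\mathcal T(v)+1$. Suppose that times of equal or adjacent vertices differ by at most $L$, and that simplices have at most $m$ vertices. Then $\ell(\psi)\ge1/L$ and $\ell^E(\psi)\ge1/(L\sqrt{2m})$.*

*Proof.* Each $\mathcal T(v)$ is bounded, so no vertex is periodic. We can therefore choose $t(v)\in\mathcal T(v)$ with $t\circ\psi=t+1$. The function $t$ is $L$-Lipschitz in the graph metric. By Cauchy–Schwarz, its affine extension over simplices is $L\sqrt{2m}$-Lipschitz. ∎

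Our times resemble the balance times of Masur and Minsky. They come from the following consequence of the connectedness of $\mathbb R$:

**(2.3)** If $I^+,I^-\subset\mathbb R$ are nonempty and their union is $r$-dense, then some real number lies within $r$ of both.

## 3. Proof of Theorem A

Fried's cone $\mathcal C$ is the open convex cone of classes represented by closed 1-forms that are positive on the suspension flow [F1]. The $H$-cover of the mapping torus is $\hat M\times\mathbb R$, with $h(x,s)=(hx,s+u(h))$. For primitive $\alpha\in\mathcal C$ we have $M_\alpha=\hat M/\ker\alpha$, and $h$ induces $\varphi_\alpha^{\alpha(h)}$ [BKW, §2].

Choose finitely many rational $\beta_i\in\mathcal C$ spanning a cone whose interior contains $\mathcal R\setminus\{0\}$. Put $K=\{x:\beta_i(x)\ge0\text{ for all }i\}$. Then $K$ is a cone of the kind considered in Section 2, and $\mathcal R$ is a proper subcone of $K^\vee$.

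For compact $D\subset\hat M$, put $X(D)=\{h\in H:hD\cap D\ne\emptyset\}$. A positive form representing $\beta_i$ has a primitive $\eta_i$ on $\hat M\times\mathbb R$ that increases with $s$. If $x,hx\in D$ and $u(h)\ge0$, then
$$\beta_i(h)=\eta_i(hx,u(h))-\eta_i(x,0)\ge\eta_i(hx,0)-\eta_i(x,0)\ge-C.$$
Since $X(D)$ is symmetric, it is controlled.

Let $\Sigma$ be an essential sphere in the image of $D$. The spheres $\varphi_\alpha^j\Sigma$ and $\varphi_\alpha^{j'}\Sigma$ are disjoint unless $j-j'\in\alpha(X(D))$. Proposition 2.5 and Lemma 2.1 now prove Theorem A. ∎

**The choice of $D$ for surfaces.** On a closed orientable surface of genus at least 2, take a compact neighborhood of a homotopically nontrivial loop in $\hat M$. The image of this loop in $M_\alpha$ is nontrivial. After a small perturbation it traces a finite graph, and some embedded cycle of that graph is essential. This works for every primitive $\alpha\in\mathcal C$.

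**The choice of $D$ when $\dim M=n+1\ge3$.** For each primitive $\beta\in\mathcal R$ whose fiber contains an essential $n$-sphere, choose one and lift it to a sphere $\Sigma_\beta\subset\hat M$. Apply Lemma 2.3 to the sets $X(\Sigma_\beta)\setminus\{0\}$. We obtain finitely many spheres such that, for each class $\alpha$ under consideration, one of them, say $\Sigma_\beta$, embeds in $M_\alpha$. Let $D$ be their union.

Suppose the image of $\Sigma_\beta$ in $M_\alpha$ is inessential. It then cuts off a ball or a boundary collar, which lifts to a compact connected set $P\subset\hat M$ with frontier $\Sigma_\beta$.

For $0\ne h\in\ker\beta$, the frontiers of $P$ and $hP$ are connected and disjoint. If $P$ meets $hP$, then either one contains the other, or their union is open and closed. The first case contradicts properness of the action of $\ker\beta$. The second contradicts noncompactness of $\hat M$. So $P$ embeds in $M_\beta$, contradicting the choice of $\Sigma_\beta$.

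## 4. Proof of Theorem C

Let $\tilde S$ be the universal cover of the surface, with its horizontal (expanded) and vertical foliations. Identify $\Gamma$ with the group of lifts of powers of $\varphi$. We use two results of Fried [F2].

- The fibered cone is $K^\vee$, where $K$ is spanned by the classes of the cycles in the transition graph of a Markov partition.
- For primitive $\alpha\in K^\vee$, the fiber is $\tilde S/\ker\alpha$, an element $g$ induces $\varphi_\alpha^{\alpha(g)}$, and the two foliations descend to the invariant foliations of the pseudo-Anosov map $\varphi_\alpha$.

Thus each $\alpha$ gives $\tilde S$ a singular flat metric with the same two foliations. The group $\Gamma$ acts affinely, so it preserves the geodesics of this metric.

**Rectangles.** A *rectangle* is a compact product region for the foliations. Write $Q\succ Q'$ if $Q$ runs across $Q'$ from left to right and $Q'$ runs across $Q$ from top to bottom. A path *crosses $Q$ horizontally* if a subpath in $Q$ joins the two vertical sides. Vertical crossing is defined likewise. We use two standard facts.

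- **(R1)** The relation $\succ$ is transitive and $\Gamma$-invariant. If $Q\succ Q'$, a path crossing $Q$ horizontally crosses $Q'$ horizontally, and a path crossing $Q'$ vertically crosses $Q$ vertically.
- **(R2)** For all $Q,Q'$ there is $g$ with $u(g)>0$ and $gQ\succ Q'$. Indeed, high iterates of $Q$ are long and thin, and the horizontal foliation is minimal.

Call the lifts of the Markov rectangles *tiles*, and choose $\ker u$-orbit representatives $R_i$. If $u(g)\ge0$ and the interiors of $gR_i$ and $R_j$ meet, then $gR_i\succ R_j$. Draw an arrow $i\to j$ for each such $g$ with $u(g)=1$. The products along paths from $i$ to $j$ are exactly the $g$ with $u(g)\ge0$ and $gR_i\succ R_j$.

**The cycles generate $H$.** Let $\chi$ be the map from $\Gamma$ onto the quotient of $H$ by the classes of cycles. For a tile $R$, choose $g,g'$ with $u(g),u(g')\ge0$, $gR_1\succ R$ and $g'R\succ R_1$. Then $\chi(g)=-\chi(g')$, so this value $\chi(R)$ depends only on $R$.

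Suppose two tiles share an arc, and let $Q$ be a small rectangle straddling it. If the arc is vertical, an element with $gR_1\succ Q$ serves as $g$ for both tiles. If it is horizontal, an element with $g'Q\succ R_1$ serves as $g'$ for both. Hence $\chi(R)=\chi(R_1)=0$ for all tiles $R$. Every $gR_1$ with $u(g)\ge0$ runs across some tile, so $\chi=0$.

By Lemma 2.2, the set $\{[g]:gD\cap D\ne\emptyset\}$ is controlled for every compact $D\subset\tilde S$. Proposition 2.5, with the curves chosen in Section 3, gives
$$1/\ell(\varphi_\alpha)\ge\operatorname{Fr}_K(\alpha)-O(\|\alpha\|).$$

**Times of curves.** In a nonsingular foliated chart $[-2,2]^2$, put
$$Q^+=[-2,2]\times[-1,1],\qquad Q^-=[-1,1]\times[-2,2].$$
By Lemma 2.2, (R1) and (R2), the set $S=\{a\in\Gamma:aQ^+\succ Q^+\}$ has $K$-full image in $H$.

Let $c$ be a lift of a closed flat geodesic of the fiber of $\alpha$. Define
$$I^+(c)=\{\alpha(g):c\text{ crosses }gQ^+\text{ horizontally}\},$$
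$$I^-(c)=\{\alpha(g):c\text{ crosses }gQ^-\text{ vertically}\}.$$
The foliations have no closed leaves or saddle connections, so $c$ contains the diagonal of a rectangle. By (R1) and (R2), both sets are nonempty.

We claim that their union is $C\|\alpha\|$-dense. Surround a compact fundamental domain $\Theta_0$ for $\ker u$ by a circle that avoids the singularities. Cover the circle by the central parts $(-1,1)^2$ of finitely many foliated charts $[-2,2]^2$. An unbounded path starting in $\Theta_0$ runs from the central part of one of these charts to its boundary. It therefore crosses one of finitely many fixed rectangles, horizontally or vertically. By (R1) and (R2), it crosses $gQ^+$ horizontally or $gQ^-$ vertically for some $g$ in a fixed finite set. The claim follows from Lemma 2.4(b), applied to a point of $c$.

A *time* of a simple closed curve is a number within $C\|\alpha\|$ of both $I^+(c)$ and $I^-(c)$, for some lift $c$ of a geodesic representative. Times exist by (2.3), and $\varphi_\alpha$ shifts them by 1.

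Let $c,c'$ be such lifts for equal or disjoint curves. Suppose $c$ crosses $gQ^-$ vertically and $c'$ crosses $g'Q^+$ horizontally. For each $a\in S$, the geodesic $gag'^{-1}c'$ crosses $gQ^+$ horizontally. It therefore meets $c$ at a nonsingular point, with a different slope. The flat metric is CAT(0) and Gromov hyperbolic, so these two geodesics have linked endpoints. Hence $gag'^{-1}\notin\ker\alpha$.

Thus $\alpha(g')-\alpha(g)\notin\alpha(S)$. By (2.2) and symmetry, times of equal or adjacent vertices differ by at most $\operatorname{Fr}_K(\alpha)+O(\|\alpha\|)$. Proposition 2.6 completes the proof. No constant in this section depended on a choice of subcone. ∎

## 5. Proof of Theorem B

Identify $\Gamma$ with the preimage of $\langle\varphi\rangle$ in $\operatorname{Aut}(F)$. It acts on the Cantor set $Z=\partial F$. Fix $z\in\Gamma$ with $u(z)=1$, and let $\mathcal R$ be the given proper subcone.

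A *line* is an unordered pair of distinct points of $Z$; we also regard it as a geodesic in the trees below. A *cut* is a partition of $Z$ into two nonempty clopen *sides*. For a cut $s$, let $\operatorname{Sep}(s)$ be the compact open set of lines with one end on each side. Two cuts *cross* if each side of one meets each side of the other.

### 5.1 Train tracks

Choose train track representatives of $\varphi^{\pm1}$ [BH], with universal covers $T^\pm$. Their transition matrices are primitive and their local Whitehead graphs are connected [Ka, Prop. 4.4].

For $\pm u(g)\ge0$, let $f_g^\pm:T^\pm\to T^\pm$ be the lift of the $|u(g)|$-th iterate that corresponds to $g$. It is a surjective quasi-isometry inducing $g$ on $Z$, and $f^\pm_{gg'}=f^\pm_gf^\pm_{g'}$. We describe the $+$ case and omit the superscript. The $-$ case is symmetric.

Choose representatives $e=e_1,e_2,\dots$ of the $F$-orbits of edges. Draw an arrow $i\to j$ for each $g$ with $u(g)=1$ and $f_g(e_i)\supset e_j$. The products along paths from $i$ to $j$ are exactly the $g$ with $u(g)\ge0$ and $f_g(e_i)\supset e_j$. The classes of the cycles span $K^+$. In the $-$ case they span $-K^-$.

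These classes generate $H$. To see this, define $\chi$ as in Section 4, and give an edge $e'$ the value $\chi(g)$ whenever $f_g(e)\supset e'$. This is well defined because the digraph is strongly connected. Two edges forming a taken turn lie in a common $f_g(e)$, so they have the same value. The Whitehead graphs are connected, so all edges have value 0. Hence $\chi=0$.

Lemma 2.2 now gives the following.

**(5.1)** For bounded $B\subset T^\pm$, the classes $[g]$ with $f_g^\pm(B)\cap B\ne\emptyset$ lie within bounded distance of $\pm K^\pm$.

A *leaf segment* is a subpath of some $f_g(e)$. The lamination $\Lambda^+$ consists of the lines all of whose finite subpaths are leaf segments. Every leaf segment extends to a leaf.

Bounded cancellation [BFH] gives a constant $c_0$ with the following property.

**(5.2)** Suppose a geodesic contains a legal segment extending a distance $c_0$ beyond both ends of an edge $e'$. Then its tightened image under any $f_g$ contains $f_g(e')$.

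Fix a leaf segment $\sigma$ extending at least $c_0$ beyond both ends of $e$. Let $A^+$ be the open set of lines containing $\sigma$. These are the lines with one end in each of two disjoint clopen sets $U_1^+,U_2^+$. Define $\Lambda^-$, $A^-$ and $U_i^-$ in the same way, using $T^-$. Put
$$S^\pm=\{g\in\Gamma:gA^\pm\subset A^\pm\}.$$

By (5.2), every line in $gA^+$ contains $f_g(e)$. This has two consequences.

**(5.3)** Every neighborhood of a leaf of $\Lambda^\pm$ contains a translate $gA^\pm$.

**(5.4)** The set $\pm[S^\pm]$ is $K^\pm$-full. Hence $[S^+]-[S^-]$ is $K$-full.

For (5.4), fix $g_0$ with $f_{g_0}(e)\supset\sigma$. Then $g_0g\in S^+$ whenever $f_g(e)\supset e$, so Lemma 2.2 applies.

### 5.2 One boundary for all fibers

The next lemma explains why the cone $K^++K^-$ appears.

**Lemma 5.1.** *Let $B\subset T^+$ be bounded and let $u(g)\ge0$. Suppose a segment $[p,q]$ meets $B$ and $f_g(p),f_g(q)\in B$. Then the distance from $[g]$ to $K$ is bounded in terms of $B$.*

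*Proof.* Put $n=u(g)$, $f=f_z^+$ and $f'=f^-_{z^{-1}}$. Fix an $F$-equivariant quasi-isometry $\tau:T^+\to T^-$. The map $f'\tau f$ is also $F$-equivariant, so it lies within some distance $C$ of $\tau$.

Put $p_j=\tau f^jp$ and $q_j=\tau f^jq$. The segment $[p_n,q_n]$ has bounded length, and $[p_0,q_0]$ contains a point $x_0$ in a fixed bounded set.

Suppose that $j<n$ and that $x_j\in[p_j,q_j]$ is farther than $C$ from both endpoints. Then
$$x_j\in[f'p_{j+1},f'q_{j+1}]\subset f'([p_{j+1},q_{j+1}]),$$
so we can choose $x_{j+1}\in[p_{j+1},q_{j+1}]$ with $f'x_{j+1}=x_j$. This process stops at some $j\le n$, with $x_j$ at bounded distance from an endpoint, say $p_j$.

Choose $w\in F$ moving $f^jp$ into a fixed fundamental domain, and put $a=wz^j$. Then $wx_j$ lies in a fixed bounded set and $f^-_{a^{-1}}(wx_j)=x_0$. By (5.1), $[a]$ is within bounded distance of $K^-$. Also $f^+_{ga^{-1}}(wf^jp)=f_g(p)\in B$, so $[ga^{-1}]$ is within bounded distance of $K^+$. Adding the two classes proves the lemma. ∎

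Say that a compact subtree $B\subset T^+$ *supports* a cut if, for each component of $T^+\setminus B$, all ends of that component lie on one side. Every cut has a support. Two cuts with disjoint supports do not cross, since a side of one and a side of the other then cover $Z$.

Let $\Theta$ be the space of triples of distinct points of $Z$. Fix a compact $\Theta_0$ with $F\Theta_0=\Theta$.

**Lemma 5.2.** *For each cut $s$ and each compact $D\subset\Theta$, the sets*
$$X(s)=\{[g]:gs\text{ crosses }s\}\quad\text{and}\quad\{[g]:gD\cap D\ne\emptyset\}$$
*are controlled.*

*Proof.* Both sets are symmetric, so assume $u(g)\ge0$.

If $B$ supports $s$, then the convex hull of $f_g^{-1}(B)$ supports $g^{-1}s$. If these cuts cross, the hull meets $B$, and Lemma 5.1 applies.

If $\theta,g\theta\in D$, the centers $c,c'$ of their tripods lie in a fixed bounded set. Each of the three lines of $\theta$ contains an $f_g$-preimage of $c'$. These three points cannot all lie in one component of $T^+\setminus\{c\}$. So $c$ lies on a segment joining two of them, and Lemma 5.1 applies again. ∎

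Thus Lemma 2.4 applies to $\Theta$. In particular, for primitive $\alpha\in K^\vee$, the group $F_\alpha$ acts properly and cocompactly on $\Theta$. By Bowditch's theorem [Bo], $F_\alpha$ is hyperbolic with boundary $Z$. It is torsion-free with Cantor boundary, hence free.

The identification $\partial F_\alpha=Z$ is $\Gamma$-equivariant, as one checks on the dense set of attracting fixed points. The rank of $F_\alpha$ is at least 3, because $\Gamma$ is hyperbolic [Br], whereas every $F_2$-by-$\mathbb Z$ group contains $\mathbb Z^2$.

Call a cut *$\alpha$-simple* if no two of its $F_\alpha$-translates cross. We use the standard description of spheres and free splittings by partitions of ends ([Ga], [GP], [AS]).

- The vertices of $\mathcal{FS}$ are the $F_\alpha$-orbits of $\alpha$-simple cuts.
- Finitely many vertices span a simplex exactly when no two of their cuts cross.
- A nontrivial element is elliptic in a splitting exactly when no cut of that splitting separates the ends of its axis.

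### 5.3 Upper bounds on translation length

For each primitive $\beta\in\mathcal R$, choose a $\beta$-simple cut $s_\beta$. Apply Lemma 2.3 to the sets $X(s_\beta)$. We obtain a finite set $\mathcal S$ of cuts that contains an $\alpha$-simple cut for every primitive $\alpha\in\mathcal R$. Proposition 2.5 applies with $X=\{0\}\cup\bigcup_{s\in\mathcal S}X(s)$ and gives
$$1/\ell_{\mathcal{FS}}(\varphi_\alpha)\ge\operatorname{Fr}_K(\alpha)-O(\|\alpha\|).$$

For $\mathcal{FF}$, fix $1\ne\gamma\in[F,F]$, with axis $\lambda$. Note that $\gamma$ lies in every $F_\alpha$.

Suppose $g\lambda\in\operatorname{Sep}(s)$, where $s\in\mathcal S$ and $\pm u(g)\ge0$. Then $f_g^\pm$ sends some point of $\lambda$ into a fixed bounded set. Replacing $g$ by $g\gamma^i$ does not change $[g]$, and lets us take that point in a fixed bounded set too. By (5.1), all such $[g]$ lie in
$$(K^+-h^+)\cup(h^--K^-)$$
for fixed $h^\pm\in H$.

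Put $n^\pm=\operatorname{Fr}_{K^\pm}(\alpha)-\alpha(h^\pm)$. By Lemma 2.1, $n^\pm/\|\alpha\|\to\infty$. So for almost all $\alpha$, neither $n^+$ nor $-n^-$ is the $\alpha$-value of such a $g$. Hence the conjugacy classes $\varphi_\alpha^{n^+}\gamma$ and $\varphi_\alpha^{-n^-}\gamma$ are both elliptic in the splitting given by an $\alpha$-simple $s\in\mathcal S$.

Let $B$ be a rank one free factor of the smallest free factor of $F_\alpha$ containing $\gamma$. Vertex groups are proper free factors, so $\varphi_\alpha^{n^+}B$ and $\varphi_\alpha^{-n^-}B$ are both conjugate into vertex groups. If they are conjugate into the same vertex group, their distance in $\mathcal{FF}$ is at most 2. Otherwise the splitting is a free product of two vertex groups, and suitable conjugates generate a free factor of rank 2. This factor is proper, so the distance is again at most 2. Therefore
$$\ell_{\mathcal{FF}}(\varphi_\alpha)\le\frac2{n^++n^-}.$$
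The finitely many exceptional classes are absorbed in the error term of Theorem B.

### 5.4 A crossing criterion

The next lemma is a form of weak attraction (compare [BFH]).

**Lemma 5.3.** *Every line lies in a $\Gamma$-translate of $A^+$ or of $A^-$.*

*Proof.* Suppose $\lambda$ does not. By (5.2) and primitivity, the legal segments of all the lines $g\lambda$ have uniformly bounded length, in both trees.

Choose a base point $o\in T^+$ and elements $w_i\in F$, with $|w_i|\to\infty$, such that $w_io$ stays at bounded distance from $\lambda$. Fix $n\ge0$. Applying a train track map and tightening does not increase the number of illegal turns. So the tightened $f_{z^n}$-image of $[o,w_io]$ has $O(|w_i|)$ illegal turns. Apart from end pieces whose length is bounded independently of $i$, it lies in $z^n\lambda$.

Arguing likewise in $T^-$, we obtain a constant $C$, independent of $n$, with
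$$\limsup_{i\to\infty}|z^nw_iz^{-n}|/|w_i|\le C\qquad\text{for all }n\in\mathbb Z.$$
But atoroidal automorphisms are hyperbolic [Br]. So for some $n$,
$$\max(|z^nwz^{-n}|,|z^{-n}wz^n|)\ge2C|w|\qquad\text{for all }w\in F.$$
This is a contradiction. ∎

**Lemma 5.4.** *There is $k\in\Gamma$ such that $s$ crosses $ks'$ whenever $A^+\subset\operatorname{Sep}(s)$ and $A^-\subset\operatorname{Sep}(s')$.*

*Proof.* By primitivity, the number of $g$ with $u(g)=n$ and $f_g(e)\supset\sigma$ tends to infinity with $n$. Choose two such elements, $g_n$ and $g_nw_n$, with $w_n\in F$ and $|w_n|\to\infty$. Both lie in $S^+$. There are points $p_n\in e$ and $q_n\in w_ne$ with $f_{g_n}(p_n)=f_{g_n}(q_n)$.

Choose $v_n\in F$ moving the midpoint of $[p_n,q_n]$ into a fixed bounded set. After passing to a subsequence, the segments $v_n[p_n,q_n]$ converge to a line $\lambda=\{\xi_1,\xi_2\}$, with $v_n\to\xi_1$ and $v_nw_n\to\xi_2$.

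Suppose $g\lambda\in A^+$ for some $g$. Multiplying on the left by an element of $S^+$, we may assume $u(g)\ge0$. For large $n$, the segment joining $f_g(v_np_n)$ to $f_g(v_nq_n)$ contains $\sigma$. By (5.2), no map $f_{g'}$ identifies its endpoints. But $g'=g_nv_n^{-1}g^{-1}$ does identify them, a contradiction.

By Lemma 5.3, $\lambda\in cA^-$ for some $c\in\Gamma$, say with $\xi_j\in cU_j^-$. Fix $n$ so large that both sets $v_nU_i^+$ meet $cU_1^-$ and both sets $v_nw_nU_i^+$ meet $cU_2^-$. This is possible because each $U_i^+$ has more than one point.

If $A^+\subset\operatorname{Sep}(s)$, then $v_ng_n^{-1}s$ separates every line in $v_nA^+\cup v_nw_nA^+$. So both of its sides meet both $cU_1^-$ and $cU_2^-$. If $A^-\subset\operatorname{Sep}(s')$, these two sets lie on opposite sides of $cs'$. Take $k=g_nv_n^{-1}c$. ∎

### 5.5 Every cut has a time

For primitive $\alpha\in\mathcal R$ and a cut $s$, put
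$$I^\pm(s)=\{\alpha(g):gA^\pm\subset\operatorname{Sep}(s)\}.$$

**Lemma 5.5.** *Both sets $I^\pm(s)$ are nonempty.*

*Proof.* By (5.3) and symmetry, it suffices to show that $s$ separates a leaf of $\Lambda^+$. Suppose it does not. Let $B$ support $s$, and color each component of $T^+\setminus B$ by the side containing its ends. The part of any leaf outside $B$ then has a single color.

Choose $g$ such that $f_g(e')$ is longer than $\operatorname{diam}B$ for every edge $e'$. Give $e'$ the color of $f_g(e')\setminus B$. Two edges forming a taken turn receive the same color. The Whitehead graphs are connected, so all edges do. Since $f_g$ is onto, only one color occurs in $T^+\setminus B$, a contradiction. ∎

The following is the main uniformity statement.

**Proposition 5.6.** *There is $C$ such that $I^+(s)\cup I^-(s)$ is $C\|\alpha\|$-dense in $\mathbb R$, for every cut $s$ and every primitive $\alpha\in\mathcal R$.*

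*Proof.* By Algom-Kfir [AK, Lemma 4.4 and its proof], $F$ has a basis in which the Whitehead graph of $\Lambda^+\cup\Lambda^-$ is connected and has no cut vertex. For each letter of this basis or its inverse, take the set of infinite reduced words beginning with that letter. Let $\mathcal Y$ be the resulting finite family of clopen sets. It has the following property.

**(∗)** If $Y\in\mathcal Y$ is partitioned into two nonempty clopen sets, then some leaf of $\Lambda^+\cup\Lambda^-$ has one end in each.

Indeed, take a minimal cylinder set in $Y$ that meets both parts. Each of its immediate subcylinders lies in one part. The Whitehead graph stays connected when the incoming direction is removed, so some leaf joins subcylinders in different parts.

Let $\mathcal R_1$ be the compact set of real classes of norm 1 in $\mathcal R$. For $\beta\in\mathcal R_1$ and $m\in\mathbb R$, put
$$\mathcal B(\beta,m)=\{gY:Y\in\mathcal Y,\ |\beta(g)-m|<W\}.$$

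*Step 1. For some $W$ independent of $\beta$ and $m$, each family $\mathcal B(\beta,m)$ is a base for the topology of $Z$.*

Let $x\in Z$. Choose $y\ne x$ and a sequence $x_i\to x$ with $x_i\ne x,y$. By Lemma 2.4(b), there are $g_i$ with $|\beta(g_i)-m|\le C$ and $g_i^{-1}(x,x_i,y)\in\Theta_0$. Pass to a subsequence along which these triples converge to $(a_1,a_2,a_3)\in\Theta_0$.

The $g_i$ leave every finite set. So by Lemma 2.4(a), there is no sequence of triples $\theta_i$ for which $\theta_i$ and $g_i^{-1}\theta_i$ both converge in $\Theta$ along a subsequence.

We claim that $y_i\to y_\infty\ne x$ implies $g_i^{-1}y_i\to a_3$. This is the usual argument for convergence actions. Suppose instead that $g_i^{-1}y_i\to a\ne a_3$ along a subsequence. Put $x_i'=x$ if $a\ne a_1$, and $x_i'=x_i$ otherwise. If $y_\infty\ne y$, the triples $\theta_i=(x_i',y,y_i)$ give a contradiction. If $y_\infty=y$, use $(x_i',y',y_i)$ with $y'\notin\{x,y\}$; here $g_i^{-1}y'\to a_3$ by the case just treated. This proves the claim, and the same proof applies along subsequences.

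The boundary of each half-tree of the Cayley tree has the form $wY$, with $w\in F$ and $Y\in\mathcal Y$. So some $wY$ contains $a_1$ but not $a_3$. By compactness of $\Theta_0$, we can take $w$ from a fixed finite set. For large $i$, the set $g_iwY$ contains $x$, and by the claim these sets shrink to $x$. This proves Step 1.

*Step 2. There is a finite family $\mathcal G$ of clopen sets with the following property. Whenever $x\in Y\in\mathcal Y$, $\beta\in\mathcal R_1$ and $|m|\le W$, some $Y'\in\mathcal G\cap\mathcal B(\beta,m)$ satisfies $x\in Y'\subsetneq Y$.*

Step 1 gives a suitable $Y'$ for each $(x,\beta,m)$. The same $Y'$ works on a neighborhood of that point in the compact space $Y\times\mathcal R_1\times[-W,W]$. So finitely many suffice.

*Step 3. Conclusion.*

Let $\beta=\alpha/\|\alpha\|$ and $m\in\mathbb R$. The family $\mathcal B(\beta,m)$ is a finite union of $F_\alpha$-orbits of nonempty proper clopen subsets of $Z=\partial F_\alpha$. By north–south dynamics, some member $Y_0$ meets both sides of $s$.

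Only finitely many members contained in $Y_0$ meet both sides. Indeed, such members and their complements have diameters bounded below. On the other hand, in any infinite family of $F_\alpha$-translates of a clopen set, a subsequence of the sets or of their complements shrinks to a point.

We can therefore choose a member $gY$, with $|\beta(g)-m|<W$, that is minimal under inclusion among those meeting both sides of $s$. Put $m'=m-\beta(g)$. Every member of $\mathcal B(\beta,m')=g^{-1}\mathcal B(\beta,m)$ properly contained in $Y$ lies on one side of $g^{-1}s$. By Step 2, the two nonempty parts into which $g^{-1}s$ divides $Y$ are unions of members of $\mathcal G$.

There are only finitely many such partitions, independently of $s$, $\alpha$ and $m$. By (∗) and (5.3), there are a sign and an element $g'$ of a fixed finite set with $g'A^\pm\subset\operatorname{Sep}(g^{-1}s)$. Then $\alpha(gg')\in I^\pm(s)$ lies within $O(\|\alpha\|)$ of $m\|\alpha\|$. ∎

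A *time* of $s$ is a number within $C\|\alpha\|$ of both $I^+(s)$ and $I^-(s)$. Times exist by (2.3). Applying $g$ shifts them by $\alpha(g)$. So they depend only on the $F_\alpha$-orbit of $s$, and $\varphi_\alpha$ shifts them by 1.

### 5.6 Lower bounds on translation length

**The free splitting complex.** Let $s,s'$ represent equal or adjacent vertices. Suppose $gA^+\subset\operatorname{Sep}(s)$ and $g'A^-\subset\operatorname{Sep}(s')$. For $a\in S^+$ and $b\in S^-$, Lemma 5.4 shows that $(ga)^{-1}s$ crosses $k(g'b)^{-1}s'$. So $gakb^{-1}g'^{-1}\notin F_\alpha$. In other words,
$$\alpha(g')-\alpha(g)-\alpha(k)\notin\alpha([S^+]-[S^-]).$$
By (5.4), (2.2) and symmetry, times of $s$ and $s'$ differ by at most $\operatorname{Fr}_K(\alpha)+O(\|\alpha\|)$. Proposition 2.6 and §5.3 give the first formula of Theorem B.

**The free factor complex.** For a line $\lambda$, put
$$I^\pm(\lambda)=\{\alpha(g):\lambda\in gA^\pm\}.$$
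By Lemma 5.3 and compactness, finitely many translates of $A^+$ and $A^-$ cover the lines of the triples in $\Theta_0$. By Lemma 2.4(b), $I^+(\lambda)\cup I^-(\lambda)$ is $C\|\alpha\|$-dense, after enlarging $C$.

Suppose $\lambda$ is the axis of an element of $F_\alpha$ that is elliptic in the splitting given by $s$. Let $gA^\pm\subset\operatorname{Sep}(s)$ and $\lambda\in g'A^\pm$, with the same sign. For $a\in S^\pm$, the line $gag'^{-1}\lambda$ lies in $\operatorname{Sep}(s)$. So $gag'^{-1}\notin F_\alpha$. By (5.4) and (2.2),
$$\pm\big(\alpha(g')-\alpha(g)\big)\le\operatorname{Fr}_{K^\pm}(\alpha)+O(\|\alpha\|).$$

In particular, $I^+(\lambda)$ is bounded above and $I^-(\lambda)$ is bounded below. Their union is coarsely dense, so both are nonempty. Thus $\lambda$ has times, defined as for cuts, and any times $t(\lambda)$ and $t(s)$ satisfy
$$-\operatorname{Fr}_{K^-}(\alpha)-O(\|\alpha\|)\le t(\lambda)-t(s)\le\operatorname{Fr}_{K^+}(\alpha)+O(\|\alpha\|).$$

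Two nontrivial elements conjugate into a common proper free factor are elliptic in a common splitting. So the times of their axes differ by at most
$$L=\operatorname{Fr}_{K^+}(\alpha)+\operatorname{Fr}_{K^-}(\alpha)+O(\|\alpha\|).$$

Let $B_0,\dots,B_m$ be a geodesic in the 1-skeleton of $\mathcal{FF}$ from a rank one factor $B_0$ to $\varphi_\alpha^nB_0$. Inclusion up to conjugacy is transitive, so the inclusions alternate:
$$B_0<B_1>B_2<\dots>B_m.$$
Choose a nontrivial element in each $B_{2i}$, the last being the image of the first under a representative of $\varphi_\alpha^n$. Comparing the times of their axes gives $n\le(m/2+1)L$. Hence $\ell_{\mathcal{FF}}(\varphi_\alpha)\ge2/L$. Together with §5.3, this proves Theorem B. ∎

## 6. Proof of Corollary D

(1) The estimates for $\ell$ follow from Theorems B and C and Lemma 2.1. For $\ell^E$, we have verified the hypotheses of Propositions 2.5 and 2.6 on both $\mathcal{FS}$ and the curve complex. It remains to show that simplices have $O(\|\alpha\|)$ vertices.

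A simplex has at most three times as many vertices as the rank or genus of the fiber. The rational first homology of the fiber is the torsion submodule of the cokernel of the Alexander matrix of a fixed presentation of $\Gamma$, specialized by $g\mapsto t^{\alpha(g)}$. Its dimension is at most the degree of a nonzero minor of largest size. The matrix has fixed size and its entries have exponents $O(\|\alpha\|)$, so this degree is $O(\|\alpha\|)$.

(2) Extend $\alpha_0$ to a basis $\alpha_0,\dots,\alpha_d$ of $V\cap H^*$, with dual basis $x_0,\dots,x_d$. For integers $m\ge q\ge q_0$, where $q_0$ is a large constant, consider the primitive class
$$\alpha=mq^{d-1}\alpha_0+\alpha_1+q\alpha_2+\dots+q^{d-1}\alpha_d.$$
Then $\|\alpha\|\asymp mq^{d-1}$, and $\alpha$ converges projectively to $\alpha_0$ as $m\to\infty$.

The kernel of $\alpha$ in the dual of $V\cap H^*$ has the basis
$$qx_1-x_2,\ \dots,\ qx_{d-1}-x_d,\ mx_d-x_0.$$
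This basis is nearly orthogonal in the coordinates $x_i$, so the covering radius is $\asymp m$. Lattice points outside $V$ stay a definite distance from $V$, so transference gives $\delta(\alpha)\asymp1/m$.

Take $q\asymp m^\theta$ with $0\le\theta\le1$. Then $\delta(\alpha)\asymp\|\alpha\|^{-\kappa}$ with $\kappa=1/(1+\theta(d-1))$. This takes every value in $[1/d,1]$, and part (1) completes the proof. ∎
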